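\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par\vspace{3mm}\noindent[{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\BL}{\mathbb L}
\newcommand{\CL}{{\cal L}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CP}{{\cal P}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CT}{{\cal T}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\wt}{{\rm wt}}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cry}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}
\title{Lattice Models for Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that rationality and $C_2$-cofiniteness put no constraint on any finite set of
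genus zero correlation functions. Every symmetric, M\"obius covariant, clustering system of
rational functions in at most $N$ variables is realized by primary vectors of a holomorphic
lattice VOA. This gives an analogue of Ado's theorem with no finiteness assumption:
one vertex algebra, built from the lattices $D_{8r}^+$, has every simple self-dual VOA of
CFT-type as a subquotient. In an orbifold model, the group can be made to act by permuting
tensor factors.
\end{abstract}

\section{Introduction}
In \cite{M1}, Miyamoto looked for theorems on vertex operator algebras (VOAs) which survive
when the usual hypotheses are removed, with the rationality of orbifold models as his goal.
For $C_2$-cofinite VOAs that program has been carried out. Rigidity is proved in \cite{Mc2},
and finite orbifolds of strongly rational VOAs are strongly rational by
\cite{M2}, \cite{CM}, \cite{Mc1} and \cite{Ri}.
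The main remaining question is Zhu's conjecture that rationality implies $C_2$-cofiniteness.
It is known for simple, strongly finitely generated VOAs of CFT-type \cite{DGRZ} and for simple
unitary VOAs \cite{DRXZ}.

We do not settle that conjecture. We answer a more limited question: can an arbitrary VOA be
distinguished from a rational $C_2$-cofinite one by finitely many correlation functions?
The answer is no, and we determine exactly which finite systems of functions occur.

Throughout, $E=\oplus_{h\geq1}E_h$ is a finite dimensional graded vector space.
For homogeneous $a^1,\ldots,a^n\in E$ we set $h_i=\wt(a^i)$ and $h_S=\sum_{i\in S}h_i$.
The following conditions are a truncated form of the axioms for amplitudes in \cite{GG}.

\begin{dfn}\label{SYS}
A {\bf correlation system of order $N$} on $E$ is a family of functions
$$W(a^1,z_1;\ldots;a^n,z_n)\in\C[z_i,(z_i-z_j)^{-1}]\qquad(0\leq n\leq N),$$
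multilinear in the $a^i$ and equal to $1$ for $n=0$, with the following properties.\\
(1) $W$ is symmetric in the pairs $(a^i,z_i)$.\\
(2) $\sum_i\bigl(z_i^{j+1}\partial_{z_i}+(j+1)h_iz_i^j\bigr)W=0$ for $j=-1,0,1$.\\
(3) If $S\subseteq\{1,\ldots,n\}$ and we substitute $z_i=x+sy_i$ for $i\in S$, then
$$s^{h_S}W=W\bigl((a^i,y_i)_{i\in S}\bigr)\,W\bigl((a^j,z_j)_{j\notin S}\bigr)+O(s).$$
\end{dfn}

We say that a VOA $V=\oplus_{h\geq0}V_h$ is of {\it strong CFT-type} if $V_0=\C\1$ and
$L(1)V_1=0$. For a simple VOA of CFT-type, the last condition is equivalent to
$V'\cong V$ \cite{L}. Let $\varepsilon:V\to\C$ be the coefficient of $\1$, and let
$$\langle v^1(z_1)\cdots v^n(z_n)\rangle$$
be the rational function with expansion $\varepsilon(Y(v^1,z_1)\cdots Y(v^n,z_n)\1)$.
Let $T_r$ be the VOA of the even unimodular lattice $D_{8r}^+$.
It is rational, $C_2$-cofinite, holomorphic and unitary. Our main result is:\\

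\noindent
{\bf Theorem \ref{MAIN}}\quad{\it
Let $W$ be a correlation system of order $N$ on $E$. For every sufficiently large $r$,
there is a grade-preserving linear map $\phi$ from $E$ to the primary vectors of $T_r$
such that}
$$W(a^1,z_1;\ldots;a^n,z_n)=\langle\phi(a^1)(z_1)\cdots\phi(a^n)(z_n)\rangle
\qquad(n\leq N).$$

Thus any statement about finitely many correlation functions which holds for all
quasi-primary vectors of all $T_r$ holds in every VOA of strong CFT-type.
No positivity is needed, because the vectors $\phi(a)$ are not required to be Hermitian.

To treat all orders at once, let $G$ be a finite group. It acts on
$T_r^{\otimes G}=\otimes_{g\in G}T_r$ by permuting the factors. Set
$$\CT_G=\bigoplus_{h\geq0}\Bigl(\prod_r(T_r^{\otimes G})_h\Big/\bigoplus_r(T_r^{\otimes G})_h\Bigr).$$
This is an $\N$-graded vertex algebra under componentwise products. We write $\CT$ when $G=1$.\\

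\noindent
{\bf Theorem \ref{ADO}}\quad{\it
Let $V$ be a simple VOA of strong CFT-type and $G$ a finite group of automorphisms of $V$.
Then $V$ is a $G$-equivariant graded quotient of a graded subalgebra of $\CT_G$.
In particular, $V$ is a subquotient of $\CT$, and $V^G$ is a subquotient of the permutation
orbifold $(\CT_G)^G$.}\\

Zhu's conjecture would imply that a rational VOA whose only irreducible module is itself
has central charge in $8\Z$. Such a VOA satisfies $\omega\in O(V)$. In Theorem \ref{TRF} we show
that the existence of a VOA with $\omega\in O(V)$ and a given central charge is equivalent to a
statement about the lattice VOAs $T_r$ alone.

The closest earlier work is that of Roitman. In \cite{Ro1} he embedded free vertex algebras in
lattice vertex algebras. His lattices are in general indefinite, and the vacuum correlation
functions of a given VOA are not reproduced. In \cite{Ro2} he used spaces of rational functions
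like ours to construct vertex algebras whose weight two part contains a given commutative algebra;
see also \cite{HKP}. For vectors of weight one, the expansion of correlation functions in
cycles is classical \cite{FZ}, and Theorem \ref{KEY} extends it to all weights.
The filtration by forgetful maps in its proof follows an idea of Keel and Tevelev \cite{KT}.
Connected functions and their additivity under tensor products are standard in quantum field theory.

In Section 2 we view connected correlation functions as sections of line bundles on the moduli
space of stable rational curves. We prove a vanishing theorem for these bundles in Section 3
and find generators for their sections in Section 4. In Section 5 we realize the generators in
lattice VOAs. Section 6 treats orbifold models and subquotients, and Section 7 treats the relation
$\omega\in O(V)$.

\section{Preliminary results}
\subsection{Notation}
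We write $Y(v,z)=\sum v_mz^{-m-1}$ and $z_{ij}=z_i-z_j$.
Let $V$ be of strong CFT-type, and let $Q=\oplus_{h\geq1}Q_h$ be its space of quasi-primary
vectors of positive weight. The space $\oplus_{h\geq1}V_h$ is an $sl_2$-module with positive
weights, so it is a direct sum of irreducible lowest weight modules. Hence
$$V=\C\1\oplus\bigoplus_{k\geq0}L(-1)^kQ.\eqno{(2.1)}$$

\begin{lmm}\label{VOA}
If $\phi:E\to Q$ is a grade-preserving linear map, then the functions
$\langle\phi(a^1)(z_1)\cdots\phi(a^n)(z_n)\rangle$ form a correlation system of every order.
\end{lmm}

\pr
Property (1) is the commutativity of vertex operators \cite{FHL}. Property (2) follows from the
commutator formula, since $L(j)\1=0$ and $\varepsilon(L(j)V)=0$ for $j=-1,0,1$.
For (3), let $v^{(m)}(y)$ be the component of weight $m$ of $\prod_{i\in S}Y(\phi(a^i),y_i)\1$.
It is a $V_m$-valued rational function, homogeneous of degree $m-h_S$. By associativity, the
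expansion of the correlation function in $s$ is
$$\sum_{m\geq0}s^{m-h_S}\Bigl\langle v^{(m)}(y)(x)\prod_{j\notin S}\phi(a^j)(z_j)\Bigr\rangle.$$
Since $v^{(0)}(y)=\langle\prod_{i\in S}\phi(a^i)(y_i)\rangle\1$, we get (3).
\prend

\subsection{Stable rational curves}
For $n\geq3$, let $\Mb_n$ be the moduli space of stable genus zero curves with marked points
$x_1,\ldots,x_n$, and let $M_n$ be the locus of smooth curves. We write $\Mb_I$ and $M_I$ when
the points are indexed by a set $I$. Let $\BL_i$ be the cotangent line bundle at $x_i$.
We use the following standard facts; see \cite{ACG} and \cite{KT}.\\

\noindent
(M1) $\Mb_n$ is smooth and projective of dimension $n-3$, and $M_n$ is affine.
The boundary $D=\sum D_S$ has simple normal crossings. Here $D_S=D_{S^c}$, for
$2\leq|S|\leq n-2$, consists of the curves with a node separating $S$ from $S^c$.\\
(M2) The map $\pi:\Mb_{I\cup\{k\}}\to\Mb_I$ forgetting $x_k$ is the universal curve. We have
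$\pi^*D_S=D_S+D_{S\cup\{k\}}$ and $\BL_i=(\pi^*\BL_i)(D_{\{i,k\}})$.\\
(M3) The canonical bundle is $K=(\otimes_i\BL_i)(-2D)$.\\

For each $i$, set
$$\Sigma_i=\Bigl\{\sum_{j\neq i}\frac{e_j}{z_i-z_j}\ \Big|\ e_j\in\C,\ \sum_{j\neq i}e_j=0\Bigr\}.$$
An element of $\Sigma_i$ gives a global section of $\BL_i$: take the section of the dualizing sheaf
with simple poles of residue $e_j$ at the $x_j$, and evaluate it at $x_i$.
The section $z_{ij}^{-1}-z_{ik}^{-1}$ is nonzero at a stable curve whenever $x_i$ lies on the
chain of components joining $x_j$ to $x_k$. By stability such $j,k$ always exist, so $\BL_i$ is
globally generated.

For $h=(h_1,\ldots,h_n)$ with all $h_i\geq1$, set
$$\CL(h)=\Bigl(\bigotimes_i\BL_i^{h_i}\Bigr)(-D)\cong K(D)\otimes\bigotimes_i\BL_i^{h_i-1},
\qquad F(h)=H^0(\Mb_n,\CL(h)).\eqno{(2.2)}$$
We describe $F(h)$ as a space of functions. Sections over $M_n$ are the $PGL_2$-invariant
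expressions $f\prod(dz_i)^{h_i}$, that is, the functions $f\in\C[z_i,z_{ij}^{-1}]$ satisfying
Definition \ref{SYS}(2). The substitution $z_i=x+sy_i$ $(i\in S)$ gives an arc meeting $D_S$
transversally at a general point. Along this arc, $\BL_i$ is generated by $dz_i/s$ for $i\in S$ and
by $dz_i$ for $i\notin S$. So such an $f$ lies in $F(h)$ if and only if
$$s^{h_S}f=O(s)\qquad\mbox{for all $S$ with }2\leq|S|\leq n-2.\eqno{(2.3)}$$
For $n=2$, let $F(h)$ be the space of solutions of Definition \ref{SYS}(2). It is
$\C z_{12}^{-2h_1}$ if $h_1=h_2$, and zero otherwise.

\subsection{Connected functions}
Let $W$ be a correlation system and fix $a^1,\ldots,a^n$. For $I\subseteq\{1,\ldots,n\}$, write
$W(I)=W((a^i,z_i)_{i\in I})$. Take commuting variables $t_i$ with $t_i^2=0$, and set
$t^I=\prod_{i\in I}t_i$. The {\it connected functions} $C(I)$ are defined by
$$\sum_IW(I)t^I=\exp\Bigl(\sum_{I\neq\emptyset}C(I)t^I\Bigr).\eqno{(2.4)}$$
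We write $C_n$ for the connected $n$-point function, viewed as a multilinear map on $E$.
By Definition \ref{SYS}(2), $C_1=0$. The system $W$ and the tuple $(C_2,\ldots,C_N)$ determine each
other by polynomial formulas.

Let $F_n(E)$ be the space of multilinear maps which send homogeneous $a^1,\ldots,a^n$ to an element
of $F(h_1,\ldots,h_n)$ and are symmetric in the pairs $(a^i,z_i)$. It is finite dimensional.

\begin{lmm}\label{CON}
$C_n\in F_n(E)$ for $2\leq n\leq N$.
\end{lmm}

\pr
Symmetry and covariance pass from $W$ to $C$ by (2.4). To check (2.3), substitute
$z_i=x+sy_i$ and replace $t_i$ by $s^{h_i}t_i$ for $i\in S$. By Definition \ref{SYS}(3), the left
side of (2.4) is then regular at $s=0$. Its value there is the product of a polynomial in
$(t_i)_{i\in S}$ and a polynomial in $(t_j)_{j\notin S}$, both with constant term $1$.
The logarithm of this product has no term $t_1\cdots t_n$. Hence $s^{h_S}C_n=O(s)$.
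\prend

\section{A vanishing theorem}
Fix $k$ with $3\leq k\leq n-1$. Let $B_k$ be the sum of the divisors $D_S$ with
$$\{k,n\}\subseteq S\subseteq\{k,k+1,\ldots,n\}.$$

\begin{lmm}\label{AFF}
The complement of $D-B_k$ in $\Mb_n$ is affine.
\end{lmm}

\pr
For $k\leq m\leq n-1$, let $X_m\subseteq\Mb_{\{1,\ldots,m,n\}}$ be the open set of curves in which
every node separates $\{1,\ldots,k-1\}$ from $\{k,n\}$. The complement of $D-B_k$ is $X_{n-1}$.
We show by induction on $m$ that $X_m$ is affine.

By forgetting $x_n$, we identify $X_k$ with the universal curve over $M_k$ minus the sections
$x_1,\ldots,x_{k-1}$. So $X_k$ is affine.

Let $m>k$. Forgetting $x_m$ maps $X_m$ to $X_{m-1}$. Take a curve in $X_{m-1}$. If we place $x_m$ at
a node or at an unmarked smooth point, the resulting stable curve lies in $X_m$. If we place it at a
marked point $x_j$, we create a node which separates $\{j,m\}$ from all other indices. This node is
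not allowed, since both $\{1,\ldots,k-1\}$ and $\{k,n\}$ have at least two elements. Thus $X_m$ is
the universal curve over $X_{m-1}$ minus all the marked sections.

In a curve of $X_{m-1}$, every node lies on the path from $x_1$ to $x_n$. So the curve is a chain,
and by stability each component carries a marked point. The sum of the marked sections is therefore
relatively ample. Hence $X_m\to X_{m-1}$ is an affine morphism.
\prend

\begin{prn}\label{VAN}
If all $h_i\geq1$, then $H^q(\Mb_n,\CL(h)(-B_k))=0$ for $q>0$.
\end{prn}

\pr
The bundle $\CN=\otimes_i\BL_i^{h_i-1}$ is globally generated. By Bertini's theorem, it has a
section with smooth, possibly empty, zero divisor $H$ such that $\Delta=D-B_k+H$ is reduced with
simple normal crossings. With $d=n-3$, (2.2) gives
$$\CL(h)(-B_k)\cong K(\Delta)=\Omega^d(\log\Delta).$$
The complement $X$ of $\Delta$ is affine by Lemma \ref{AFF}, so $H^{d+q}(X,\C)=0$ for $q>0$.
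By Deligne's theorem \cite[3.2.13]{De}, the spectral sequence
$H^q(\Omega^p(\log\Delta))\Rightarrow H^{p+q}(X,\C)$ degenerates at $E_1$.
The assertion follows.
\prend

\section{Key Theorem}
For $n\geq3$, a {\it cycle} is a function $(z_{i_1i_2}z_{i_2i_3}\cdots z_{i_ni_1})^{-1}$, where
$(i_1,\ldots,i_n)$ is an ordering of $1,\ldots,n$. Let $Z_n$ be the span of the cycles.
A product of spaces of functions means the span of the products of their elements.

\begin{thm}\label{KEY}
If $n\geq3$ and all $h_i\geq1$, then
$$F(h)=Z_n\cdot\Sigma_1^{h_1-1}\cdots\Sigma_n^{h_n-1}.$$
\end{thm}

\pr
First let $h=(1,\ldots,1)$. A cycle is M\"obius covariant, and a nonempty proper subset $S$
contains at most $|S|-1$ of its edges. So $Z_n\subseteq F(h)$ by (2.3).

By Deligne's theorem, $F(h)=H^0(\Omega^{n-3}(\log D))$ embeds in $H^{n-3}(M_n,\C)$. The space $M_n$
is an iterated fibration whose fibers are spheres with $3,4,\ldots,n-1$ punctures. Hence
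$\dim F(h)\leq(n-2)!$. On the other hand,
$$\frac1{z_{ij}}\Bigl(\frac1{z_{nj}}-\frac1{z_{ni}}\Bigr)=\frac1{z_{in}z_{nj}}.$$
As $(i,j)$ runs over the edges of a cycle on $1,\ldots,n-1$, the differences in parentheses span
$\Sigma_n$. So $Z_{n-1}\Sigma_n\subseteq Z_n$ for $n\geq4$. The $n-2$ elements of a basis of
$\Sigma_n$ are linearly independent over $\C(z_1,\ldots,z_{n-1})$. Since $\dim Z_3=1$, we get
$\dim Z_n\geq(n-2)!$, and so $F(h)=Z_n$.

By induction and symmetry, it remains to prove
$$H^0(\CL\otimes\BL_n)=\Sigma_n\cdot H^0(\CL)\qquad\mbox{for }\CL=\CL(h).\eqno{(4.1)}$$
The right side is clearly contained in the left. For $2\leq k\leq n-1$, let $\CP_k$ be the
pull-back of $\BL_n$ from $\Mb_{\{1,\ldots,k,n\}}$ to $\Mb_n$. By (M2), the pull-back of
$D_{\{k,n\}}$ is $B_k$ for $k\geq3$, and
$$\CP_2\subseteq\CP_3\subseteq\cdots\subseteq\CP_{n-1}=\BL_n,\qquad\CP_{k-1}=\CP_k(-B_k).$$
The element $\sigma_k=z_{nk}^{-1}-z_{n1}^{-1}$ of $\Sigma_n$ is a section of $\CP_k$, and
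$\sigma_2$ trivializes $\CP_2$. For a curve in $D_{\{k,n\}}\subseteq\Mb_{\{1,\ldots,k,n\}}$, the
points $x_k$ and $x_n$ lie on the same component. So $\sigma_k$, as a section of $\CP_k$, has no
zero on $B_k$.

Let $k\geq3$ and $f\in H^0(\CL\otimes\CP_k)$. Then $f/\sigma_k$ defines a section of $\CL$ on
$B_k$. By Proposition \ref{VAN}, it extends to some $g\in H^0(\CL)$. The difference $f-\sigma_kg$
vanishes on $B_k$, so it lies in $H^0(\CL\otimes\CP_{k-1})$. Descending from $k=n-1$, we obtain
$$H^0(\CL\otimes\BL_n)=\sum_{k=2}^{n-1}\sigma_kH^0(\CL).$$
This proves (4.1).
\prend

\section{Lattice models}
Let $\epsilon_1,\ldots,\epsilon_m$ be an orthonormal basis of $\Z^m$, and let $D_m$ be the
sublattice of vectors with even coordinate sum. For the lattice VOAs we refer to \cite{FLM}.
We have embeddings
$$V_{D_m}\otimes V_{D_{m'}}\subseteq V_{D_{m+m'}},\qquad
V_{D_m}\subseteq T_r\quad(8r\geq m).\eqno{(5.1)}$$
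They preserve weights, primary vectors and correlation functions.

\begin{lmm}\label{LAT}
For $n\geq2$, the space $F(h)$ is spanned by functions $\langle u^1(z_1)\cdots u^n(z_n)\rangle$
with the following properties: $u^i\in V_{D_{2n}}$ is primary of weight $h_i$, and every nonempty
proper subfamily of $u^1,\ldots,u^n$ has zero correlation function.
\end{lmm}

\pr
For $n=2$ we may assume $h_1=h_2=p$. Take isotropic vectors $\beta,\gamma\in\C^4$ with
$(\beta,\gamma)=1$. Then $u^1=\beta(-1)^p\1$ and $u^2=\gamma(-1)^p\1$ are primary, and their
correlation function is $p!\,z_{12}^{-2p}$.

Let $n\geq3$. By Theorem \ref{KEY} and relabeling, it is enough to realize, up to sign,
$$f=\frac1{z_{12}z_{23}\cdots z_{n1}}\prod_{i=1}^n\prod_{l=1}^{h_i-1}
\Bigl(\sum_{j\neq i}\frac{e^{il}_j}{z_{ij}}\Bigr),\qquad\sum_{j\neq i}e^{il}_j=0.$$
Set $e^{il}_i=0$. Let $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and
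$\alpha_n=\epsilon_n-\epsilon_1$. Their complex span is nondegenerate, and the only linear relation
among them is $\sum\alpha_i=0$. So the span contains vectors $\gamma_{il}$ with
$(\gamma_{il},\alpha_j)=e^{il}_j$ for all $j$. Let $\gamma'_{il}$ be obtained from $\gamma_{il}$ by
replacing each $\epsilon_j$ by $\epsilon_{n+j}$, and set
$\beta_{il}=\gamma_{il}+\sqrt{-1}\,\gamma'_{il}$. Then, for all indices,
$$(\beta_{il},\beta_{i'l'})=0,\qquad(\beta_{il},\alpha_j)=e^{il}_j,\qquad
(\beta_{il},\alpha_i)=0.\eqno{(5.2)}$$
Define
$$u^i=\beta_{i1}(-1)\cdots\beta_{i,h_i-1}(-1)e^{\alpha_i}.$$
This vector has weight $h_i$. It is primary by (5.2) and $[L(m),\beta(-1)]=\beta(m-1)$.

We have
$$\langle e^{\alpha_1}(z_1)\cdots e^{\alpha_n}(z_n)\rangle
=\pm\prod_{i<j}z_{ij}^{(\alpha_i,\alpha_j)}=\frac{\pm1}{z_{12}z_{23}\cdots z_{n1}}.$$
By (5.2), the fields $\beta_{il}(z)$ commute with one another and
$Y(u^i,z)=\prod_l\beta_{il}(z)\cdot Y(e^{\alpha_i},z)$. Since
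$[\beta(m),Y(e^\alpha,z)]=(\beta,\alpha)z^mY(e^\alpha,z)$, each factor $\beta_{il}(z_i)$ multiplies
the correlation function by $\sum_{j\neq i}e^{il}_j/z_{ij}$. Hence
$\langle u^1(z_1)\cdots u^n(z_n)\rangle=\pm f$.

Finally, no nonempty proper subfamily of the $\alpha_i$ has sum zero, so the corresponding
correlation functions vanish.
\prend

For a grade-preserving linear map $\phi$ from $E$ to the primary vectors of some $V_{D_m}$, let
$C_n(\phi)\in F_n(E)$ be the connected functions of the system in Lemma \ref{VOA}.

\begin{prn}\label{ALL}
Every element of $\oplus_{n=2}^NF_n(E)$ equals $(C_2(\phi),\ldots,C_N(\phi))$ for some $m$ and $\phi$.
\end{prn}

\pr
Let $\CR$ be the set of tuples which occur.

Given $\phi'$ and $\phi''$, set $\phi(a)=\phi'(a)\otimes\1+\1\otimes\phi''(a)$. Its correlation
functions are $W(I)=\sum_{J\subseteq I}W'(J)W''(I\setminus J)$, so (2.4) gives
$$C_n(\phi)=C_n(\phi')+C_n(\phi'').\eqno{(5.3)}$$
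By (5.1), $\CR$ is closed under addition. Also $C_n(\lambda\phi)=\lambda^nC_n(\phi)$ for
$\lambda\in\C$. So if $(C_n)_n\in\CR$, then
$$\bigl((\lambda_1^n+\cdots+\lambda_N^n)C_n\bigr)_n\in\CR
\qquad\mbox{for all }\lambda_1,\ldots,\lambda_N\in\C.$$
By Newton's identities, the first $N$ power sums of $N$ complex numbers can be prescribed
arbitrarily. Hence $\CR=\oplus_n\CR_n$, where $\CR_n$ is the linear span of all the $C_n(\phi)$.

It remains to show $\CR_n=F_n(E)$. Take $u^1,\ldots,u^n$ as in Lemma \ref{LAT}, and take linear forms
$\xi_i$ on $E$ which vanish on $E_p$ for $p\neq h_i$. For $\mu\in\C^n$, set
$\phi_\mu(a)=\sum_i\mu_i\xi_i(a)u^i$. Then $C_n(\phi_\mu)$ is a polynomial in $\mu$ with values in
the subspace $\CR_n$, so its coefficients lie in $\CR_n$. By the last property in Lemma \ref{LAT},
the connected function of $u^1,\ldots,u^n$ equals their correlation function. The coefficient of
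$\mu_1\cdots\mu_n$ is therefore
$$(a^1,\ldots,a^n)\longmapsto\sum_{\tau\in S_n}\xi_{\tau(1)}(a^1)\cdots\xi_{\tau(n)}(a^n)\,
\langle u^{\tau(1)}(z_1)\cdots u^{\tau(n)}(z_n)\rangle.$$
This is the symmetrization of
$\xi_1\otimes\cdots\otimes\xi_n\otimes\langle u^1(z_1)\cdots u^n(z_n)\rangle$.
By Lemma \ref{LAT}, such maps span $F_n(E)$.
\prend

\begin{thm}\label{MAIN}
Let $W$ be a correlation system of order $N$ on $E$. For every sufficiently large $r$,
there is a grade-preserving linear map $\phi$ from $E$ to the primary vectors of $T_r$ such that
$$W(a^1,z_1;\ldots;a^n,z_n)=\langle\phi(a^1)(z_1)\cdots\phi(a^n)(z_n)\rangle\qquad(n\leq N).$$
\end{thm}

\pr
By Lemma \ref{CON} and Proposition \ref{ALL}, the connected functions of $W$ are realized in some
$V_{D_m}$. They determine $W$ by (2.4). Now use (5.1).
\prend

Together with Lemma \ref{VOA}, the proof also shows that the correlation systems of order $N$ on $E$
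are freely parametrized by the vector space $\oplus_{n=2}^NF_n(E)$.

\section{Orbifold models and subquotients}
\begin{cry}\label{ORB}
Let $V$ be a VOA of strong CFT-type, $G$ a finite group of automorphisms of $V$, and $N\geq2$.
For every sufficiently large $r$, there is a $G$-equivariant grade-preserving linear map
$\phi:\oplus_{h\leq N}V_h\to T_r^{\otimes G}$ which preserves all correlation functions with at most
$N$ insertions and sends quasi-primary vectors to primary vectors.
\end{cry}

\pr
Let $E=\oplus_{h\leq N}Q_h$, with connected functions $C_n$. They are $G$-invariant.
By Proposition \ref{ALL} and (5.1), there is a map $\psi$ from $E$ to the primary vectors of $T_r$
with $C_n(\psi)=C_n/|G|$ for $n\leq N$. Set
$$\phi(a)=\sum_{g\in G}\psi(g^{-1}a)^{(g)},$$
where $v^{(g)}$ has $v$ in the factor indexed by $g$ and $\1$ in the others. Then $\phi$ is
equivariant, and $C_n(\phi)=C_n$ by (5.3). Using (2.1), extend $\phi$ by $\phi(\1)=\1$ and
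$\phi(L(-1)^ka)=L(-1)^k\phi(a)$. The remaining correlation functions agree by the
$L(-1)$-derivative property.
\prend

\begin{thm}\label{ADO}
Let $V$ be a simple VOA of strong CFT-type and $G$ a finite group of automorphisms of $V$.
Then $V$ is a $G$-equivariant graded quotient of a graded subalgebra of $\CT_G$.
In particular, $V$ is a subquotient of $\CT$, and $V^G$ is a subquotient of the permutation
orbifold $(\CT_G)^G$.
\end{thm}

\pr
By Corollary \ref{ORB}, for large $r$ we can choose maps $\phi_r$ into $T_r^{\otimes G}$ of order
$N(r)$, with $N(r)\to\infty$. For $a\in Q$, the sequence $(\phi_r(a))_r$ defines an element
$\phi(a)\in\CT_G$. Let $U$ be the subalgebra generated by $\phi(Q)$. It is graded and $G$-stable.
We claim that
$$\pi:\ \phi(a^1)_{m_1}\cdots\phi(a^k)_{m_k}\1\longmapsto a^1_{m_1}\cdots a^k_{m_k}\1$$
gives a well-defined linear map $U\to V$.

Suppose that a linear combination of the words on the left is zero, and let $v\in V$ be the
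corresponding combination. The same combination of words in the $\phi_r(a^i)$ is zero for all large
$r$. For $b^1,\ldots,b^l\in Q$, the number $\varepsilon(b^1_{p_1}\cdots b^l_{p_l}v)$ is a finite sum
of coefficients of correlation functions. So it can be computed in $T_r^{\otimes G}$ for large $r$,
and it is zero. Since $Q$ generates $V$, the ideal generated by $v$ does not contain $\1$.
As $V$ is simple, $v=0$. This proves the claim.

The map $\pi$ preserves $\1$ and intertwines the modes of the generators, so it is a homomorphism of
vertex algebras. It is graded and equivariant, and it is surjective by (2.1).
Averaging over $G$ gives $\pi(U^G)=V^G$.
\prend

The passage to $\CT$ cannot be avoided. A graded subquotient of a single lattice VOA satisfies
$\log\dim V_n=O(\sqrt n)$. At a non-integral level, $W_{1+\infty}$ is simple and its character is the
generating function of plane partitions \cite{FKRW}, so $\log\dim V_n$ has order $n^{2/3}$.

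\section{The relation $\omega\in O(V)$}
Recall from \cite{Zh} that $O(V)$ is spanned by the elements
$u\circ v=\sum_{j\geq0}\binom{\wt(u)}{j}u_{j-2}v$.
Take symbols $x^1,\ldots,x^p$ of positive integer weights $h_1=2,h_2,\ldots,h_p$.
A {\it word} is an expression $x^{i_1}_{m_1}\cdots x^{i_k}_{m_k}\1$, and $x^i$ also stands for
$x^i_{-1}\1$. In an $\N$-graded vertex algebra, the iterate formula writes any product of two words
as a finite combination of words, with coefficients independent of the algebra.

For $c\in\C$, consider a system of relations
$$\begin{array}{c}
x^1_0x^i=x^i_{-2}\1,\qquad x^1_1x^i=h_ix^i,\qquad x^1_2x^i=0\qquad(1\leq i\leq p),\\[2mm]
x^1_3x^1=\frac c2\1,\qquad x^1=\sum_{j=1}^q\lambda_j\,u^j\circ v^j,
\end{array}\eqno{(7.1)}$$
where $\lambda_j\in\C$ and $u^j,v^j$ are words. We say that quasi-primary vectors $a^i$ of weights
$h_i$ satisfy (7.1) {\it to order $N$} if
$$\varepsilon(a^{i_1}_{m_1}\cdots a^{i_k}_{m_k}\rho)=0\eqno{(7.2)}$$
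whenever $k\leq N$ and $\rho$ is the difference of the two sides of a relation, evaluated at
$x^i=a^i$.

\begin{thm}\label{TRF}
For $c\in\C$, the following are equivalent.\\
(1) There is a simple VOA $V$ of strong CFT-type with central charge $c$ and $\omega\in O(V)$.\\
(2) There is a system (7.1) which, for every $N$, is satisfied to order $N$ in some $T_r$.
\end{thm}

\pr
Assume (1). By (2.1), finitely many quasi-primary vectors $a^1=\omega,a^2,\ldots,a^p$ satisfy a
system (7.1) exactly. Then (2) follows from Corollary \ref{ORB}.

Assume (2), and let $E$ be the graded space with basis $x^1,\ldots,x^p$. By (2.4), the equations (7.2)
for all $k$ are polynomial equations in the countably many coordinates of a point of
$\prod_{n\geq2}F_n(E)$. By (2) and Lemmas \ref{VOA} and \ref{CON}, every finite set of them has a
solution. So they lie in a maximal ideal. Its residue field has countable dimension over $\C$ and
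hence equals $\C$. Thus there is a common solution $(C_n)_{n\geq2}$.

By Proposition \ref{ALL}, we can choose maps $\phi_r:E\to T_r$ which realize $C_n$ for $n\leq N(r)$,
with $N(r)\to\infty$. Let $U\subseteq\CT$ be generated by the elements $a^i=(\phi_r(x^i))_r$.
Each word of weight zero has an eventually constant value, so $U_0=\C\1$. Let $J$ be the set of
$u\in U$ such that $\varepsilon(a^{i_1}_{m_1}\cdots a^{i_k}_{m_k}u)=0$ for all products of modes.
It is a proper graded ideal, and every graded ideal not contained in $J$ contains $\1$.
By (7.2), the relations (7.1) hold in $V=U/J$.

Let $\omega\in V$ be the image of $a^1$. By (7.1) and the commutator formula, the operators
$\omega_0,\omega_1,\omega_2$ are induced by the operators $L(-1),L(0),L(1)$ of the $T_r$, and the
modes of $\omega$ satisfy the Virasoro relations with central charge $c$. In particular
$\omega_2V_1=0$. Also every ideal of $V$ is graded, so $V$ is simple.

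It remains to show that $\dim V_n<\infty$. Let $o_m(u)$ be the mode of $u$ which raises weights by
$m$. The iterate formula gives
$$o_0(u\circ v)=\sum_{m>0}m\bigl(o_m(u)o_{-m}(v)-o_m(v)o_{-m}(u)\bigr);$$
see \cite[Lemma 4.1]{DRXZ}, whose proof does not use finite dimensionality.
Since $o_0(\omega)$ acts on $V_n$ as $n$, the last relation in (7.1) gives
$$V_n\subseteq\sum_{j=1}^q\sum_{m=1}^n\bigl(o_m(u^j)V_{n-m}+o_m(v^j)V_{n-m}\bigr)\qquad(n>0).$$
By induction every $V_n$ is finite dimensional. So $V$ is a VOA as in (1).
\prend

We do not know whether the conditions of Theorem \ref{TRF} can hold for an irrational $c$.

\begin{thebibliography}{DGRZ}
\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, {\it Geometry of Algebraic Curves II},
Springer, 2011.
\bibitem[CM]{CM} S.~Carnahan and M.~Miyamoto, Regularity of fixed-point vertex operator subalgebras,
arXiv:1603.05645.
\bibitem[De]{De} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
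\bibitem[DGRZ]{DGRZ} C.~Dong, X.~Gao, L.~Ren and Y.~Zhu, Zhu's algebra and $C_2$-cofiniteness of
vertex operator algebras, arXiv:2612.50767.
\bibitem[DRXZ]{DRXZ} C.~Dong, L.~Ren, F.~Xu and Y.~Zhu, The equivalence of rationality and
$C_2$-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.
\bibitem[FKRW]{FKRW} E.~Frenkel, V.~Kac, A.~Radul and W.~Wang, $W_{1+\infty}$ and $W(gl_N)$ with
central charge $N$, Comm. Math. Phys. 170 (1995).
\bibitem[FHL]{FHL} I.~Frenkel, Y.-Z.~Huang and J.~Lepowsky, On axiomatic approaches to vertex
operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).
\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, {\it Vertex Operator Algebras and the
Monster}, Academic Press, 1988.
\bibitem[FZ]{FZ} I.~Frenkel and Y.~Zhu, Vertex operator algebras associated to representations of
affine and Virasoro algebras, Duke Math. J. 66 (1992).
\bibitem[GG]{GG} M.~Gaberdiel and P.~Goddard, Axiomatic conformal field theory,
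Comm. Math. Phys. 209 (2000).
\bibitem[HKP]{HKP} R.~Hortsch, I.~Kriz and A.~Pultr, A universal approach to vertex algebras,
J. Algebra 324 (2010).
\bibitem[KT]{KT} S.~Keel and J.~Tevelev, Equations for $\overline{M}_{0,n}$,
Internat. J. Math. 20 (2009).
\bibitem[L]{L} H.~Li, Symmetric invariant bilinear forms on vertex operator algebras,
J. Pure Appl. Algebra 96 (1994).
\bibitem[Mc1]{Mc1} R.~McRae, On rationality for $C_2$-cofinite vertex operator algebras,
arXiv:2108.01898.
\bibitem[Mc2]{Mc2} R.~McRae, Rigidity for pivotal braided r-categories of moderate growth and
applications to vertex operator algebras, arXiv:2611.17732.
\bibitem[M1]{M1} M.~Miyamoto, Flatness and semi-rigidity of vertex operator algebras,
arXiv preprint, 2011.
\bibitem[M2]{M2} M.~Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models, arXiv:1306.5031.
\bibitem[Ri]{Ri} A.~Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.
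\bibitem[Ro1]{Ro1} M.~Roitman, Combinatorics of free vertex algebras, J. Algebra 255 (2002).
\bibitem[Ro2]{Ro2} M.~Roitman, On Griess algebras, SIGMA 4 (2008).
\bibitem[Zh]{Zh} Y.~Zhu, Modular invariance of characters of vertex operator algebras,
J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}
\end{document}
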